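\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=2.2cm, bottom=3.2cm, left=2.2cm, right=2.2cm]{geometry}
\usepackage{enumitem}
\usepackage[margin=1cm,font=small,labelfont=bf]{caption}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\newcommand{\PS}{\textup{\textsf{PSPACE}}}
\newcommand{\MB}{\textup{\textsc{MB}}}
\newcommand{\F}{\mathcal{F}}

\title{\LARGE Biased Maker-Breaker games of rank~$3$ are \PS-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the $(a:b)$ Maker-Breaker game on a hypergraph, Maker picks $a$ vertices per round and Breaker picks $b$, and Maker wins if she gets all the vertices of some edge. The unbiased game, where $a=b=1$, is known to be tractable for rank~$3$ and \PS-complete for rank~$4$. We show that, for every fixed $b\geq 2$, the $(1:b)$ game is \PS-complete for rank~$3$ already. This even holds for the triangle game of Chv\'atal and Erd\H{o}s played on general graphs. As an intermediary, we use a game on graphs in which each move of Maker grants Breaker a number of spare moves. We then determine the complexity for all biases $(a:b)$ and ranks $k$, except for the single case $(a,b,k)=(2,2,4)$. The problem is \PS-complete if $a\leq b$, $k\geq a+2$ and $(a,b,k)\neq(1,1,3)$, and it is solved in polynomial time otherwise.
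\end{abstract}

\section{Introduction}\strut
\indent\textbf{Positional games.} The theory of \textit{positional games} goes back to Hales and Jewett \cite{HJ} and to Erd\H{o}s and Selfridge \cite{ES}. Two players share out the vertices of a hypergraph by picking them in turn, and a player \textit{fills} an edge by picking all of its vertices. In the \textit{Maker-Breaker} convention, the first player, Maker, wins if she fills some edge, and her opponent Breaker wins otherwise. The books \cite{Beck,HKSS} give an overview of the field.

\bigskip

\indent\textbf{Biased games.} Many natural games are easy wins for Maker, which led Chv\'atal and Erd\H{o}s \cite{CE} to give Breaker several moves per round. In the $(a:b)$ game, each round consists of $a$ picks by Maker followed by $b$ picks by Breaker. A large part of the literature is devoted to $(1:b)$ games. One of the original examples is the \textit{triangle game}: the players pick edges of a graph, and Maker wants the three edges of a triangle. On the complete graph $K_n$, the least $b$ for which Breaker wins has order $\sqrt{n}$ \cite{CE}.

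\bigskip

\indent\textbf{Algorithmic complexity.} The difficulty of finding the winner depends on the size of the edges. We say that a hypergraph has \textit{rank}~$k$ if no edge has more than $k$ vertices. For the unbiased game, Schaefer \cite{Sch} proved \PS-completeness for rank~$11$. This bound was lowered to $6$ by Rahman and Watson \cite{RW}, to $5$ by Koepke \cite{Koe} and to $4$ by Galliot \cite{Gal}. It cannot be lowered further unless $\textsf{P}=\PS$, as Galliot, Gravier and Sivignon \cite{GGS}, extending work of Kutz \cite{Kutz}, solved rank~$3$ in polynomial time. In particular, the unbiased triangle game is tractable on all graphs, and Brinkmann and Srivastav \cite{BS} have recently given an $O(n^7)$ algorithm for it. Hardness is known when the triangle is replaced with certain much larger graphs \cite{Duc}.

We know of no such classification for any other bias. Hardness for rank~$4$ carries over to the $(1:b)$ game, by attaching $b-1$ pendant edges of size~$2$ to each vertex, and rank~$2$ is easy. The real question is therefore rank~$3$. It is raised at the end of \cite{GGS}, where the authors suggest looking for a characterization of Breaker wins similar to the one they found without bias.

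\bigskip

\indent\textbf{Trading edge size for spare moves.} Such a trade appears in the proof by Galliot and S\'enizergues \cite{GS} that Maker-Maker games of rank~$4$ are \PS-complete. They work in an intermediate game, where the defender has winning sets of size~$2$ that allow several moves in a row. A clause is represented by a delayed win made of small edges, instead of one large edge. As long as the attacker follows a prescribed \textit{regular play}, the defender is kept busy. Any deviation gives the defender time to destroy the delayed wins. In this way, the defender's spare moves do the work for which earlier reductions needed larger edges.

In the Maker-Breaker convention, Breaker has no winning sets. However, a bias is another source of spare moves: he has one whenever Maker leaves him fewer than $b$ things to do. We show that these spare moves can also do the work of larger edges, and we present our reductions in terms of regular play, as in \cite{GS}.

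\bigskip

\indent\textbf{Our contribution.} We show that the $(1:b)$ triangle game is \PS-complete for every fixed $b\geq 2$. Thus, unless $\textsf{P}=\PS$, the tractability of rank~$3$ is specific to the unbiased game. We go on to classify all biases and ranks, as summed up in Table \ref{tab:results}. One case remains open, namely the $(2:2)$ game of rank~$4$.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Bias & Polynomial time & \PS-complete & Reference\\ \hline
$a=b=1$ & $k\leq 3$ & $k\geq 4$ & \cite{GGS,Gal}\\ \hline
$a<b$ & $k\leq a+1$ & $k\geq a+2$ & this paper\\ \hline
$a=b=2$ & $k\leq 3$ & $k\geq 5$ & this paper\\ \hline
$a=b\geq 3$ & $k\leq a+1$ & $k\geq a+2$ & this paper\\ \hline
$a>b$ & every fixed $k$ & --- & this paper\\ \hline
\end{tabular}
\caption{The complexity of deciding whether Maker wins the $(a:b)$ game on a hypergraph of rank~$k$.}\label{tab:results}
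\end{table}

Section \ref{sec:prelim} introduces our intermediate game, states the results, and derives the one on the triangle game. Sections \ref{sec:budget} and \ref{sec:blocks} contain the hardness proofs for $a=1$ and $a\geq 2$ respectively. The tractable cases are handled in Section \ref{sec:poly}, and Section \ref{sec:conclusion} lists some remaining questions.

\section{Preliminaries and statements of the main results}\label{sec:prelim}

\subsection{Definitions}\strut
\indent A \textit{hypergraph} $H=(V,E)$ consists of a finite set $V$ and a set $E$ of nonempty subsets of $V$. It is \textit{$k$-uniform} if every edge has size $k$, and \textit{linear} if distinct edges share at most one vertex. Maker always moves first, and a player \textit{owns} the vertices that he or she has picked. Since owning an extra vertex never hurts, the winner of the $(a:b)$ game does not change if the players may pick fewer vertices than their bias allows. We use this standard fact freely.

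For positive integers $a,b,k$, we denote by $\MB(a,b,k)$ the problem of deciding whether Maker wins the $(a:b)$ game on a given hypergraph of rank~$k$. All games in this paper have perfect information and polynomial length, so the associated problems lie in \PS.

An edge is \textit{dead} if Breaker has \textit{killed} it by picking one of its vertices, and \textit{live} otherwise. The \textit{remainder} of a live edge is the set of its unpicked vertices. A \textit{threat} is a live edge whose remainder has size at most $a$.

Our intermediate game is the \textit{budget game}. It is played on a pair $(G,c)$, where $G$ is a simple graph and $c$ assigns a nonnegative integer to each vertex. A round goes as follows:
\begin{itemize}[noitemsep]
\item Maker picks an unpicked vertex $v$. The \textit{budget} of this move is $c(v)$ minus the number of neighbors of $v$ that she owns.
\item If the budget is negative, then Maker wins.
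\item Otherwise, Breaker picks a set of unpicked vertices whose size is at most the budget.
\end{itemize}
Breaker wins if the vertices run out before Maker has won.

\subsection{Elementary strategic principles}\strut
\indent The first principle is immediate from the definition of a threat.

\begin{lemma}[Disjoint Threats]\label{lem:threats}
Suppose that, after a move by Maker, there are $t$ threats with pairwise disjoint remainders. Then Maker wins unless Breaker answers with a pick in each of these remainders. In particular, she wins if $t>b$.
\end{lemma}

The next two lemmas concern the $(1:b)$ game. For a set $R$ of vertices of $H$, we write $(H,R)$ for the game in which Maker owns $R$ from the outset and still moves first.

\begin{lemma}[Head Start]\label{lem:head}
Let $r\in R$, and let $H'$ be the union of $b+1$ copies of $H$ which share $R$ and are otherwise disjoint. Then $(H,R)$ and $(H',R\setminus\{r\})$ have the same winner.
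\end{lemma}

\begin{proof}
If Maker wins $(H,R)$, then she starts by picking $r$. Breaker's answer misses one of the copies, and she wins in that copy. If Breaker wins $(H,R)$, then he acts as though Maker owned $r$ from the outset. He passes when she picks $r$, and he answers any other move in the copy where it was played.
\end{proof}

The \textit{expansion} $F^+$ of a graph $F$ is the $3$-uniform linear hypergraph obtained by replacing each edge $uv$ with $\{u,v,p_{uv}\}$, where $p_{uv}$ is a new vertex.

\begin{lemma}[Budgets]\label{lem:budget}
Let $R$ be an independent set of a graph $F$, and let $G=F-R$. Suppose that each vertex $v$ of $G$ has exactly $b-c(v)$ neighbors in $R$, where $c(v)\geq 0$. Then the $(1:b)$ game $(F^+,R)$ and the budget game $(G,c)$ have the same winner.
\end{lemma}

\begin{proof}
The winner of the budget game simulates a play of it, in which Maker owns a set $M$ and Breaker owns a set $B$. Note that a move $v$ has budget $\beta$ exactly when $v$ has $b-\beta$ neighbors in $R\cup M$.

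Suppose that Maker wins the budget game. She owns $R\cup M$ in the real game, and she ensures the following before each of her moves. If $v\in V(G)\setminus(M\cup B)$, then $v$ is unpicked in the real game, and so is $p_{uv}$ for every neighbor $u\notin B$ of $v$ in $F$. She picks the vertex $v$ given by her strategy, with budget $\beta$ say. This creates $b-\beta$ threats, with remainders $\{p_{uv}\}$ where $u\in R\cup M$. If $\beta<0$, she wins by Lemma \ref{lem:threats}. Otherwise, Breaker must pick these vertices, and he makes at most $\beta$ other picks. For each other pick of the form $w$ or $p_{ww'}$ with $w\notin R\cup M\cup B$, she adds one such $w$ to $B$. This is a legal simulated answer, and it restores the invariant. Eventually she reaches a negative budget.

Suppose that Breaker wins the budget game. Here $M$ is the set of vertices of $G$ that Maker really owns, and Breaker really owns all of $B$. He ensures that, before each move of Maker, every live edge $\{u,v,p_{uv}\}$ has $p_{uv}$ unpicked and at least one of $u,v$ unpicked. This holds initially because $R$ is independent, and it prevents Maker from winning. If she picks some $p_{uv}$ whose edge is live, he picks $u$ or $v$ and leaves the simulation as it is. If she picks a vertex $v$ of $G$, then the budget $\beta$ is nonnegative since his strategy is winning. He picks $p_{uv}$ in each live edge with $u\in R\cup M$, which takes at most $b-\beta$ picks. He also picks those vertices of his simulated answer that he does not own yet, which takes at most $\beta$ picks.
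\end{proof}

\subsection{Statement of the main results}\strut
\indent The following theorem is proved in Section \ref{sec:budget}.

\begin{theorem}\label{theo:budget}
Deciding whether Maker wins the budget game $(G,c)$ is \PS-complete, even if $G$ is bipartite and $c$ takes its values in $\{1,2\}$.
\end{theorem}

It settles rank~$3$ for every bias $(1:b)$ with $b\geq2$.

\begin{corollary}\label{coro:triangle}
For every fixed $b\geq 2$, deciding whether Maker wins the $(1:b)$ triangle game is \PS-complete, even on $3$-colorable graphs. In particular, $\MB(1,b,3)$ is \PS-complete, even on $3$-uniform linear hypergraphs.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{coro:triangle} assuming Theorem \ref{theo:budget}]
Let $(G,c)$ be as in Theorem \ref{theo:budget}, and let $X_1,X_2$ be the sides of $G$. Add two disjoint sets $R_1,R_2$ of $b-1$ new vertices each, and join every $v\in X_i$ to $b-c(v)$ vertices of $R_i$. The resulting graph $F$ is bipartite, and $R=R_1\cup R_2$ is independent. By Lemma \ref{lem:budget}, $(G,c)$ and $(F^+,R)$ have the same winner.

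We remove the vertices of $R$ from Maker's head start one at a time, using Lemma \ref{lem:head}. Gluing copies of a bipartite graph along an independent set yields a simple bipartite graph in which that set is still independent, and this operation commutes with expansion. Hence we obtain a bipartite graph $\Gamma$, at most $(b+1)^{2b-2}$ times as large as $F$, such that Maker wins the $(1:b)$ game on $\Gamma^+$ if and only if she wins $(G,c)$.

Finally, add to $\Gamma$ a vertex $o$ adjacent to all the others. This graph is $3$-colorable, and its triangles are exactly the sets $\{ou,ov,uv\}$ with $uv\in E(\Gamma)$. Identifying $ov$ with $v$ and $uv$ with $p_{uv}$, we see that the triangle game on this graph is the game on $\Gamma^+$.
\end{proof}

The other biases are covered by the next two theorems, proved in Sections \ref{sec:blocks} and \ref{sec:poly} respectively.

\begin{theorem}\label{theo:blocks}
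If $2\leq a\leq b$ and $(a,b)\neq(2,2)$, then $\MB(a,b,a+2)$ is \PS-complete. Moreover, $\MB(2,2,5)$ is \PS-complete.
\end{theorem}

\begin{theorem}\label{theo:poly}
If $k\leq a+1$ or $a>b$, then $\MB(a,b,k)$ is solved in polynomial time.
\end{theorem}

Recall that $\MB(1,1,3)$ is solved in polynomial time \cite{GGS} and that $\MB(1,1,4)$ is \PS-complete \cite{Gal}. Since hardness for one rank implies hardness for all larger ranks, we get the announced classification.

\begin{corollary}\label{coro:all}
Let $(a,b,k)\neq(2,2,4)$. If $a\leq b$, $k\geq a+2$ and $(a,b,k)\neq(1,1,3)$, then $\MB(a,b,k)$ is \PS-complete. Otherwise, it is solved in polynomial time.
\end{corollary}

\section{Proof of Theorem \ref{theo:budget}}\label{sec:budget}\strut
\indent We reduce from the problem of deciding whether Maker wins the $(1:1)$ game on an arbitrary hypergraph $H$, which is \PS-complete \cite{Sch,Gal}.

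\subsection{Idea of the construction}\strut
\indent The vertices of $H$ get budget~$1$, so that the unbiased game can be played on them. Each edge $e$ of $H$ is replaced with a delayed win, which plays the part of the butterflies of \cite{GS}. It is a path along which Maker can walk with budget~$0$ if she owns all of $e$, and whose last vertex then has a negative budget. Such forcing paths are known as \textit{nunchakus} in the unbiased game \cite{GGS}.

The danger is that Maker might start in the middle of the path. This splits it into two shorter delayed wins, and Breaker may have only one spare move. We solve this by attaching the vertices of $e$ to the path \textit{twice}, once along each half. Whenever a split matters, some unpicked vertex of $e$ is attached on both sides of it, and Breaker destroys both parts by picking that vertex.

\subsection{Definition of the game}\strut
\indent The graph $G$ contains the vertices of $H$, with no edges between them. For each edge $e=\{v_1,\ldots,v_k\}$ of $H$, we add two disjoint copies of the following gadget, which we call the \textit{paths of $e$}:
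\begin{itemize}[noitemsep]
\item Take a path $w_1,w_2,\ldots,w_{4k-1}$ on new vertices, and write $g_i=w_{2i-1}$ for $1\leq i\leq 2k$.
\item For $1\leq i\leq k$, join $v_i$ to $g_i$ and to $g_{k+i}$. These are the two \textit{gates} of $v_i$ on this path.
\end{itemize}
The graph $G$ is bipartite, with the gates forming one side. We set $c(v)=1$ for every vertex $v$ of $H$, and $c(w)=\deg_G(w)-1\in\{1,2\}$ for every path vertex $w$. Thus:
\begin{equation}\label{eq:budget}
\text{the budget of a path vertex is the number of its neighbors not owned by Maker, minus }1.
\end{equation}

\subsection{Regular play}\strut
\indent In regular play, Maker picks vertices of $H$ until she owns an edge (Phase~1), and then she walks along a path of that edge (Phase~2).

\begin{claim}\label{cla:b1}
If Maker wins the unbiased game on $H$, then she wins the budget game $(G,c)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cla:b1}]
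During Phase~1, Maker follows her winning strategy in a simulated game on $H$. Each of her moves has budget~$1$. If Breaker picks a vertex of $H$ that is unpicked in the simulation, she copies that move. If he picks a vertex on a path of an edge $e$, she counts it as a pick of some vertex of $e$ that is unpicked in the simulation, provided there is one. Anything else counts as a pass. Until she fills an edge, it follows that the vertices which are unpicked in the simulation are really unpicked, and that the paths of the edges which are live in the simulation are entirely unpicked.

At some point she fills an edge $e$, of size $k$ say. After Breaker's answer, one path of $e$ is still entirely unpicked. She picks its vertices $w_1,\ldots,w_{4k-1}$ in order. By \eqref{eq:budget}, all these moves have budget~$0$ except for the last one, which has budget~$-1$.
\end{proof}

\subsection{Optimality of regular play}\strut
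\indent We now show that Maker gains nothing by playing on the paths early.

\begin{claim}\label{cla:b2}
If Breaker wins the unbiased game on $H$, then he wins the budget game $(G,c)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cla:b2}]
A \textit{segment} is a maximal subpath of unpicked vertices in one of the gadget paths. It is \textit{safe} if one of its vertices has a neighbor in $G$ that Breaker owns. Breaker ensures that the following properties hold before each move of Maker:
\begin{enumerate}[label=(\roman*),noitemsep]
\item No unpicked vertex of $H$ has a neighbor owned by Maker.
\item An unsafe segment on a path of $e$ contains both gates of every vertex of $e$ that Maker does not own.
\item Maker's picks in $H$ are her moves in a simulated game on $H$ in which Breaker follows his winning strategy, and Breaker really owns all of his simulated picks.
\end{enumerate}
They hold initially. A pick by Breaker never violates them, because picking a path vertex splits its segment into safe ones. We consider each possible move of Maker, and we check that its budget is nonnegative and that Breaker can restore (i)--(iii).

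\begin{itemize}
\item[1)] Maker picks a vertex of $H$. By (i), the budget is~$1$. Breaker picks the answer given by his strategy on $H$, unless he owns it already.

\item[2)] Maker picks a vertex $w$ in a safe segment $S$. Let $w'\in S$ have a neighbor owned by Breaker. If $w'=w$, then \eqref{eq:budget} allows Breaker to pick all the unpicked neighbors of $w$. Otherwise, it allows him to pick all of them except for the one that lies towards $w'$ in $S$. In both cases, what is left of $S$ consists of safe segments, and $w$ has no unpicked neighbor in $H$.

\item[3)] Maker picks a vertex $w$ in an unsafe segment $S$, on a path of $e$. Let $U$ be the set of vertices of $e$ that she does not own. By (iii), $U$ is nonempty. By (ii), $S$ contains all the gates of $U$ on this path, so the vertices of $U$ are unpicked since $S$ is unsafe. The budget is the number of unpicked neighbors of $w$, minus~$1$. The vertex $w$ splits $S$ into two \textit{sides}, which may be empty.
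\begin{itemize}
\item[--] Suppose that $w$ is a gate of some $v\in U$. The other gate of $v$ lies on one side. Breaker picks $v$, as well as the neighbor of $w$ on the other side if there is one. What is left of both sides is safe.
\item[--] Suppose that all the gates of $U$ lie on the same side. Then $w$ has no unpicked neighbor in $H$. Breaker picks the neighbor of $w$ on the other side, if there is one. The first side satisfies (ii), and what is left of the other side is safe.
\item[--] Otherwise, $w$ is not a gate of $U$, and each side contains a gate of $U$. The budget is~$1$. Some $v\in U$ has one gate on each side. Indeed, if not, both gates of some vertex would come before both gates of another, whereas all first gates come before all second gates. Breaker picks $v$, which makes both sides safe.
\end{itemize}
In each of these three cases, Breaker picks all the unpicked neighbors of $w$ but one, and that one is a path vertex. So he stays within the budget, and (i) is preserved. \qedhere
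\end{itemize}
\end{proof}

The pair $(G,c)$ is computed from $H$ in polynomial time, so Theorem \ref{theo:budget} follows from Claims \ref{cla:b1} and \ref{cla:b2}.

\section{Proof of Theorem \ref{theo:blocks}}\label{sec:blocks}\strut
\indent We reduce from the evaluation of quantified Boolean formulas in conjunctive normal form, which is \PS-complete \cite{SM}. Let $\phi$ be such a formula, with variables $u_1,\ldots,u_n$ in order of quantification and with no empty clause. The variables are set in this order, the existential ones by Satisfier and the universal ones by Falsifier. Exactly one of the two players has a winning strategy. We build a hypergraph on which Maker wins the $(a:b)$ game if and only if Satisfier wins on $\phi$.

We first treat the following three cases together:
\[
\text{(A) } 2\leq a\leq b \text{ and } b\geq4; \qquad \text{(B) } (a,b)=(2,3); \qquad \text{(C) } (a,b)=(2,2).
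\]
The remaining case $(a,b)=(3,3)$ needs one more gadget, which is added in Section \ref{sec:33}.

\subsection{Idea of the construction}\strut
\indent The vertices that Maker is supposed to pick come in \textit{blocks} of size $a$, one block per move. In regular play, each block creates $b$ threats, so Breaker has no spare move. Maker advances along a line of blocks, choosing literals on the way, and the final block creates $b+1$ threats. Each block of the line performs a \textit{test}: one of its threats exists only if Breaker has not picked certain vertices. The tests fix the truth values, and then they check the clauses. A single spare move allows Breaker to destroy the final block, and he gets one as soon as Maker fails a test or skips a step.

\subsection{Definition of the game}\strut
\indent The blocks are pairwise disjoint sets of $a$ vertices. Each block $Q$ has two distinguished vertices $x(Q)$ and $y(Q)$, and a number of \textit{slots}. A slot of $Q$ consists of a vertex $p$, called its \textit{plug}, and one or more sets of vertices, called its \textit{guards}. It contributes the edge $Q\cup\{p\}\cup X$ for each guard $X$. The plugs are pairwise distinct and lie outside all blocks. The hypergraph has no other edges than those contributed by the slots.

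\begin{itemize}
\item For each of the $2n$ literals $\ell$, there is a \textit{literal block} $Q_\ell$. It has one slot with guard $\{s_\ell\}$, for a vertex $s_\ell$ defined below, and $b-1$ slots with guard $\varnothing$.

\item We define a sequence $T_1,\ldots,T_N$ of sets of vertices, called \textit{tests}. For $i$ from $1$ to $n$, we list the \textit{choice test} $\{s_{u_i}\}$ if $u_i$ is universal, and then in any case the four \textit{ownership tests}
\[
\{x(Q_{u_i})\},\quad \{y(Q_{u_i})\},\quad \{x(Q_{\neg u_i})\},\quad \{y(Q_{\neg u_i})\}.
\]
After that, for each clause $C$, we list the \textit{clause test} $\{x(Q_\ell)\mid \ell\in C\}$.

\item There are \textit{line blocks} $L_0,\ldots,L_{N+1}$. We write $x_j=x(L_j)$, $y_j=y(L_j)$ and $Z=L_{N+1}$. The block $L_0$ has $b$ slots with guard $\varnothing$. The block $Z$ has $b+1$ slots: two with guard $\{x_N\}$, one with guard $\{y_N\}$ and $b-2$ with guard $\varnothing$. For $1\leq j\leq N$, the block $L_j$ has $b$ slots, one of which is its \textit{test slot}:
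\begin{center}
\begin{tabular}{|c|l|l|}\hline
Case & Guards of the test slot & The other slots (one guard each)\\ \hline
(A) & $\{t\}$ for all $t\in T_j$ & $\{x_{j-1}\}$, $\{x_{j-1}\}$, $\{y_{j-1}\}$, and $b-4$ times $\varnothing$\\ \hline
(B) & $\{t\}$ for all $t\in T_j$ & $\{x_{j-1}\}$, $\{x_{j-1}\}$\\ \hline
(C) & $\{x_{j-1},t\}$ for all $t\in T_j$ & $\{x_{j-1},y_{j-1}\}$\\ \hline
\end{tabular}
\end{center}

\item If $u_i$ is existential, then $s_{u_i}=s_{\neg u_i}$ is a single new vertex. If $u_i$ is universal, then $s_{u_i}$ is a new vertex, and $s_{\neg u_i}$ is the plug of the test slot that carries the choice test of $u_i$.
\end{itemize}

The rank is $a+2$ in cases (A) and (B), and $5$ in case (C). The construction takes polynomial time.

\subsection{Regular play}\strut
\indent In regular play, Maker picks the blocks $L_0,\ldots,L_{N+1}$ in order. Just before the ownership tests of each variable $u_i$, she inserts a move in which she picks $Q_{u_i}$ or $Q_{\neg u_i}$, and the corresponding literal is declared true.

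\begin{claim}\label{cla:m}
If Satisfier wins on $\phi$, then Maker wins.
\end{claim}

\begin{proof}[Proof of Claim \ref{cla:m}]
We check that each move before $Z$ creates one threat per slot, and that their remainders are pairwise disjoint. Each remainder consists of the plug, plus one other vertex in at most one slot, so that its size is at most $2\leq a$. By Lemma \ref{lem:threats}, Breaker's $b$ picks then consist of one vertex from each remainder. These remainders avoid the blocks that Maker picks later, as well as the plugs of those blocks.

When Maker picks $L_j$, she owns $x_{j-1}$ and $y_{j-1}$ (if $j\geq 1$). So we only have to look at the test slots and at the slots guarded by some $s_\ell$.
\begin{itemize}[noitemsep]
\item[--] At the choice test of $u_i$, the remainder is $\{s_{u_i},s_{\neg u_i}\}$. Breaker picks at most one of these two vertices. Maker takes a literal $\ell$ of $u_i$ such that $s_\ell$ is still unpicked, and she regards it as Falsifier's choice. If $u_i$ is existential, then Satisfier's strategy gives her the literal $\ell$, and $s_\ell$ is unpicked.
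\item[--] Maker then picks $Q_\ell$. The slot guarded by $s_\ell$ gives a threat, whose remainder consists of $s_\ell$ and the plug.
\item[--] At an ownership test $\{t\}$, the vertex $t$ either belongs to Maker, or is unpicked because it has not been in any of these remainders yet. The test slot gives a threat in both cases.
\item[--] At a clause test, the clause contains a true literal $\ell$. Maker owns $x(Q_\ell)$, so the test slot gives a threat whose remainder is just the plug.
\end{itemize}
Finally, Maker picks $Z$. This creates $b+1$ threats with disjoint remainders, so she wins.
\end{proof}

\subsection{Optimality of regular play}\label{sec:opt}\strut
\indent We now assume that Falsifier has a winning strategy, and we define a strategy for Breaker. A block is \textit{closed} if all the edges of its slots are dead, and \textit{open} otherwise. A vertex \textit{touches} a block if it lies in that block or is one of its plugs. Each vertex touches at most one block. Breaker maintains the following property before each move of Maker:
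\begin{equation}\label{eq:star}
\text{Maker owns no vertex that touches an open block.}\tag{$\star$}
\end{equation}
Under \eqref{eq:star}, every live edge has at least $a+1$ unpicked vertices, so Maker cannot win with her next move. Moreover, the vertices of an open block are all unpicked, and each of its slots that has a live edge can be killed by picking its plug.

A move of Maker is \textit{full} if it consists of the $a$ vertices of an open block, and \textit{scattered} otherwise. Breaker answers as follows.
\begin{enumerate}[label=(R\arabic*)]
\item After a scattered move, each open block $Q$ touched by that move still has an unpicked vertex. Breaker closes $Q$ by picking one, choosing $y(Q)$ if possible. This takes at most $a\leq b$ picks in total.
\item After a full move on $Q$, if $Q$ can be closed with fewer picks than it has slots, then he does so.
\item After any other full move on a block $Q\neq Z$, he closes $Q$ with one pick per slot. This pick is the plug, with the following exceptions, each of which applies when the indicated vertex is unpicked:
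\begin{itemize}[noitemsep]
\item[--] In the slot of $Q_\ell$ guarded by $s_\ell$, he picks $s_\ell$.
\item[--] In the slot of an ownership test $\{t\}$, he picks $t$.
\item[--] In the slot of the choice test of $u_i$, he picks $s_\ell$, where $\ell$ is the literal of $u_i$ that Falsifier's strategy makes false. To apply that strategy, he regards each earlier existential variable $u_h$ as true if and only if Maker owns $x(Q_{u_h})$.
\end{itemize}
\end{enumerate}
The round is \textit{tight} if these rules use $b$ picks. If it is not tight and $Z$ is still open, then Breaker spends a spare move on a vertex of $Z$, which closes $Z$.

This strategy maintains \eqref{eq:star}, unless Maker makes a full move on $Z$ to which (R2) does not apply. A play that ends with such a move is called \textit{critical}, and it suffices to show that there is none. In a critical play, $Z$ stays open until the end. Therefore, all the rounds before the last move are tight, and (R2) is never applied.

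\begin{claim}\label{cla:tight}
A critical play has the following properties:
\begin{enumerate}[label=\textup{(\roman*)},noitemsep]
\item Maker never picks a vertex $s_\ell$ that is not a plug.
\item If Maker picks $x(Q)$ in a scattered move, then Breaker picks $y(Q)$ in the same round.
\item Maker makes full moves on $L_0,\ldots,L_{N+1}$, in this order.
\item When she makes her full move on $L_j$, for $1\leq j\leq N$, the plug of the test slot is unpicked and Breaker does not own all of $T_j$. When she makes a full move on $Q_\ell$, he does not own $s_\ell$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim \ref{cla:tight}]
A scattered round can only be tight if $a=b$ and Maker's picks touch $a$ distinct open blocks. This gives (i) and (ii), and shows that there is no scattered move in case (B).

For (iii), consider a full move on $L_j$ with $j\geq1$, and suppose that there was no earlier full move on $L_{j-1}$. If Maker does not own $x_{j-1}$, then at most one pick, namely $x_{j-1}$, kills two slots of $L_j$. If she does, then she picked it in a scattered move. So we are not in case (B), and Breaker owns $y_{j-1}$ by (ii), which means that one slot of $L_j$ is dead already. Either way (R2) applies, a contradiction. Since the play ends with a full move on $L_{N+1}$, we get (iii).

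Finally, the plug in (iv) does not belong to Maker, by \eqref{eq:star}. Any other failure of (iv) means that a slot is dead already, so that (R2) applies.
\end{proof}

\begin{claim}\label{cla:b}
There is no critical play, so Breaker wins.
\end{claim}

\begin{proof}[Proof of Claim \ref{cla:b}]
Consider a critical play. Items (i)--(iv) refer to Claim \ref{cla:tight}. By (iii), all the tests are played in order, and Breaker answers each of them with (R3).

Let $\ell$ be a literal. After the test $\{x(Q_\ell)\}$, one of the players owns $x(Q_\ell)$. If it is Maker, then she has made a full move on $Q_\ell$. Indeed, Breaker would otherwise own $y(Q_\ell)$ by (ii), contradicting (iv) at the next test.

Define a valuation $\mu$ as follows. An existential variable $u_i$ is true if and only if Maker owns $x(Q_{u_i})$ after its test, and the universal variables are set by Falsifier's strategy. This agrees with the values that Breaker uses in (R3). We show that, for every literal $\ell$ which is false under $\mu$, Breaker owns $x(Q_\ell)$ after its test. Let $u_i$ be the variable of $\ell$.
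\begin{itemize}
\item[--] Suppose that $u_i$ is existential. If $\ell=u_i$, this is the definition of $\mu$. If $\ell=\neg u_i$, then Maker has made a full move on $Q_{u_i}$. She cannot make full moves on both $Q_{u_i}$ and $Q_{\neg u_i}$: by (i) and (R3), Breaker would own $s_{u_i}=s_{\neg u_i}$ after the first one, contradicting (iv) at the second one. So she makes no full move on $Q_\ell$.
\item[--] Suppose that $u_i$ is universal. At its choice test, both $s_{u_i}$ and $s_{\neg u_i}$ are unpicked, by (i) and (iv). There has been no full move on $Q_\ell$ so far, since $s_\ell$ cannot remain unpicked after (R3) is applied to $Q_\ell$. Breaker now picks $s_\ell$. By (iv), there is no full move on $Q_\ell$ afterwards either.
\end{itemize}
As Falsifier's strategy is winning, some clause has all its literals false under $\mu$. When the test of that clause is played, Breaker owns all of its vertices, which contradicts (iv).
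\end{proof}

Claims \ref{cla:m} and \ref{cla:b} prove Theorem \ref{theo:blocks} in cases (A), (B) and (C).

\subsection{The case $a=b=3$}\label{sec:33}\strut
\indent Here, three slots are not enough to check both $y_{j-1}$ and $T_j$ in addition to the two occurrences of $x_{j-1}$. We merge these two checks into a delayed win, which Breaker must defuse with one pick. We call it a \textit{trap}, after the trap-edges of \cite{GS}. It relies on the fact that $K_4$ has no vertex cover of size~$2$, but has one as soon as any edge is removed.

We modify the construction as follows. For $1\leq j\leq N$, write $L_j=\{x_j,y_j,w_j\}$. This block keeps two slots with guard $\{x_{j-1}\}$. Its test slot is replaced with a trap, which has six new vertices $\theta,\theta',p_1,p_2,p_3,p_4$ and the edges $\{\theta,\theta',g,p_h,p_i\}$ given by this table:
\begin{center}
\begin{tabular}{|c|c|c|c|c|}\hline
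pair $\{h,i\}$ & $\{1,2\}$, $\{1,3\}$, $\{2,3\}$ & $\{1,4\}$ & $\{2,4\}$ & $\{3,4\}$\\ \hline
$g$ & $w_j$ & $y_j$ & $y_{j-1}$ & each $t\in T_j$\\ \hline
\end{tabular}
\end{center}
The vertex $p_4$ takes over the role of the plug of the test slot, in particular in the definition of $s_{\neg u_i}$. We also add two \textit{idle blocks}, each having a single slot with guard $\varnothing$. The blocks $L_0$, $Z$ and $Q_\ell$ are as before. The rank is $5=a+2$.

\begin{claim}\label{cla:m33}
If Satisfier wins on $\phi$, then Maker wins the modified game.
\end{claim}

\begin{proof}[Proof of Claim \ref{cla:m33}]
Maker plays as in Claim \ref{cla:m}. When she picks $L_j$ with $1\leq j\leq N$, let $t\in T_j$ be the vertex used in that proof, which is either hers or unpicked. Two of Breaker's picks must go to the plugs of the two slots. If the third one lies in $\{\theta,\theta',p_1,p_2,p_3,p_4,t\}$, then the argument of Claim \ref{cla:m} continues unchanged, and the idle blocks and their plugs remain unpicked.

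Otherwise, Maker picks $\theta$, $\theta'$ and one vertex of an idle block whose edge is still live. That edge becomes a threat. So do six edges of the trap, whose remainders are the six pairs $\{p_h,p_i\}$, with $t$ possibly added to $\{p_3,p_4\}$. No two vertices meet all six of these remainders, and the remainder of the idle edge is disjoint from them. Breaker would need four picks, so Maker wins.
\end{proof}

\begin{claim}\label{cla:b33}
If Falsifier wins on $\phi$, then Breaker wins the modified game.
\end{claim}

\begin{proof}[Proof of Claim \ref{cla:b33}]
A trap is \textit{destroyed} if all its edges are dead. It is \textit{defused} if, for at least one pair $\{h,i\}$, all the edges associated with that pair are dead. For $1\leq j\leq N$, we now call $L_j$ closed if both its slots are dead and its trap is defused. Note that Breaker closes $L_j$ by picking $y_j$ or $w_j$. The six vertices of a trap are said to touch the trap, and not the block. In addition to \eqref{eq:star}, Breaker ensures that Maker owns no vertex touching a trap that is not destroyed. Every live edge then has at least four unpicked vertices before Maker's move.

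Rules (R2) and (R3) and the use of spare moves are unchanged. Here the trap counts as the third slot of $L_j$, and killing that slot means defusing the trap. Rule (R1) is replaced with the following two steps.
\begin{itemize}
\item[1)] Breaker closes each open block touched by Maker's move. For blocks without a trap, he does so as before. For a block $L_j$ with a trap, the vertices $y_j$ and $w_j$ were unpicked before the move. If one of them still is, he picks it, choosing $y_j$ if possible. Otherwise, Maker has just picked both, and she does not own $x_j$ since her move is not full. He picks $x_j$ unless he owns it already, and he picks $\theta$ or $\theta'$ unless the trap is destroyed already. This takes at most two picks.
\item[2)] Breaker destroys each trap touched by Maker's move, if it is not destroyed yet. If $\theta$ or $\theta'$ is unpicked, one pick is enough. Otherwise, Maker has just picked both. If her third vertex is some $p_i$, he takes the other three. If not, two picks are enough. Indeed, if the trap is defused because of the pair $\{h,i\}$, he takes the two vertices among $p_1,\ldots,p_4$ other than $p_h$ and $p_i$. If it is not defused, then its block $L_j$ is still open after step~1, so $w_j$ is unpicked, and he takes $w_j$ and $p_4$.
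\end{itemize}
For each block or trap, Breaker spends at most as many picks as Maker has just made on vertices touching it. So his answer is legal, and it restores both invariants.

It remains to check Claim \ref{cla:tight}. In a tight scattered round, every pick of Maker touches an open block or a trap that is not destroyed, and Breaker spends exactly as many picks as she did on each of them. This gives (i). If she picks $x(Q)$, then he closes $Q$ with a single pick, so $x(Q)$ is her only pick touching $Q$, and he picks $y(Q)$. This gives (ii). The proofs of (iii) and (iv) carry over, because the trap of $L_j$ is already defused if Breaker owns $y_{j-1}$, or $p_4$, or all of $T_j$, and because Maker does not own $p_4$ if the trap is not defused. The proof of Claim \ref{cla:b} only uses Claim \ref{cla:tight} and (R3), so it applies as it stands.
\end{proof}

This completes the proof of Theorem \ref{theo:blocks}.

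\section{Proof of Theorem \ref{theo:poly}}\label{sec:poly}

\subsection{Small rank}\strut
\indent For fixed $a$ and $b$, the condition in the following claim can be checked in polynomial time.

\begin{claim}\label{cla:small}
Breaker wins the $(a:b)$ game on a hypergraph of rank $a+1$ if and only if, for every set $S$ of at most $a$ vertices, there is a set $T$ of at most $b$ vertices which is disjoint from $S$ and meets every edge that meets $S$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cla:small}]
If the condition fails for $S$, then Maker starts by picking $S$. After Breaker's answer, some edge meeting $S$ is live. It has at most $a$ unpicked vertices, so she wins.

If the condition holds, then Breaker ensures that Maker owns no vertex of any live edge before her move. When she picks a set $S$, he picks the unpicked vertices of the corresponding set $T$. Each live edge meeting $S$ contains such a vertex, so it is not filled and it gets killed.
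\end{proof}

\subsection{When Maker has the larger bias}\strut
\indent Now assume that $a>b$. The following claim is a crude version of the analysis of the \textit{box game} in \cite{CE}.

\begin{claim}\label{cla:box}
If Maker is next to play and there are $(a+b)^r$ live edges whose remainders are pairwise disjoint and have size at most $r$, then she wins.
\end{claim}

\begin{proof}[Proof of Claim \ref{cla:box}]
We use induction on $r$. An empty remainder means that she has won, which covers $r=0$. For $r\geq1$, she plays $(a+b)^{r-1}$ rounds as follows. She chooses $a$ of these edges that are live and that she has not chosen before, and she picks one vertex in each. This is possible since each round uses up at most $a+b$ of the edges. Afterwards, at least $(a-b)(a+b)^{r-1}\geq(a+b)^{r-1}$ of the chosen edges are live, and their remainders have size at most $r-1$.
\end{proof}

We use it to reduce the game to one of bounded size. The method, which replaces large sunflowers with their cores, is similar to that of Gledel, Oijid, Tavenas and Thomass\'e \cite{GOTT} for Waiter-Client games.

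Let $H=(V,E)$ have rank $k$, with $E\neq\varnothing$. We maintain a family $\F$ of sets such that every member of $\F$ is contained in an edge, and every edge contains a member of $\F$. Initially, $\F=\{\varnothing\}$. Set
\[
f(m)=bkm+(a+b)^k.
\]
For each $K\in\F$ that is not an edge, greedily compute a maximal collection $\mathcal{C}_K$ of edges containing $K$ such that the sets $e\setminus K$, for $e\in\mathcal{C}_K$, are pairwise disjoint. Suppose that $|\mathcal{C}_K|<f(|\F|)$ for some $K$. Let $W$ be the union of the sets $e\setminus K$ for $e\in\mathcal{C}_K$. By maximality, every edge containing $K$ meets $W$. We replace $K$ with the sets $K\cup\{w\}$ for $w\in W$, which preserves both properties of $\F$. We repeat this for as long as possible.

\begin{claim}\label{cla:bounded}
The number of steps and the final size of $\F$ are bounded by a function of $a$, $b$ and $k$.
\end{claim}

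\begin{proof}[Proof of Claim \ref{cla:bounded}]
Let $m_i$ be the number of members of $\F$ of size $i$. A step decreases some $m_i$ with $i<k$ by one, increases $m_{i+1}$ by at most $k\,f(m_0+\cdots+m_k)$, and changes nothing else. Consider the tree of all sequences of vectors that start at $(1,0,\ldots,0)$ and obey this rule. It only depends on $a$, $b$ and $k$, and it is finitely branching. It has no infinite branch, since the vectors decrease lexicographically. By K\H{o}nig's lemma, it is finite.
\end{proof}

\begin{claim}\label{cla:kernel}
Let $U$ be the union of the members of the final family $\F$. The $(a:b)$ games on $H$ and on $(U,\F)$ have the same winner, where Maker is deemed to win the latter at once if $\varnothing\in\F$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cla:kernel}]
If Breaker wins on $(U,\F)$, then he applies the same strategy on $H$, ignoring the picks outside $U$. Maker fills no member of $\F$, and hence no edge of $H$.

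If Maker wins on $(U,\F)$, then she does likewise, and she fills some $K\in\F$ within $|U|\leq k|\F|$ rounds. If $K$ is an edge, she has won. Otherwise, $|\mathcal{C}_K|\geq f(|\F|)$. When she is next to play, Breaker owns at most $bk|\F|$ vertices, none of them in $K$. So at least $(a+b)^k$ edges of $\mathcal{C}_K$ are live, and their remainders are pairwise disjoint. She wins by Claim \ref{cla:box}.
\end{proof}

The family $\F$ is computed in polynomial time, and the game on $(U,\F)$ has bounded size, so it can be solved by exhaustive search. Together with Claim \ref{cla:small}, this proves Theorem \ref{theo:poly}.

\section{Conclusion}\label{sec:conclusion}\strut
\indent We have shown that a second pick for Breaker is enough to make Maker-Breaker games of rank~$3$ \PS-complete, and that this already happens for the triangle game. More generally, when $a\leq b$, hardness begins at rank $a+2$, which is the first rank at which Breaker can afford to leave alive an edge in which Maker has played. The unbiased game is an exception to this rule. The $(2:2)$ game might be a second one, and we have not been able to settle $\MB(2,2,4)$. The trap of Section \ref{sec:33} does not adapt to it, since its edges have size~$5$.

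Two other questions arise from the proofs. The graphs of Corollary \ref{coro:triangle} have a universal vertex, so it would be interesting to know the complexity of the biased triangle game on graphs of bounded degree, or on planar graphs. Moreover, when $a>b$, the exponent of our running time does not depend on $k$, but the constant coming from Claim \ref{cla:bounded} grows very quickly. It would be interesting to find the right order of growth for the size of the reduced game.

\end{document}
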